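\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, esint, amsthm}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cc}{\mathrm{curl}\,\mathrm{curl}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short proof of full flexibility in codimension two]
{A short proof of full flexibility for the Monge-Amp\`ere system in dimension two and codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Inauen and Lewicka on the Monge-Amp\`ere system in dimension $2$ and codimension $2$: every strict $\C^1$ subsolution of its von K\'arm\'an form, with data in $\C^{s,\beta}$, is a uniform limit of $\C^{1,\alpha}$ solutions, for all $\alpha<\min\{(s+\beta)/2,1\}$. The proof is a single induction on trigonometric polynomials. It controls a scalar defect and one weighted norm of the Hessian.
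\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the full flexibility of the Monge-Amp\`ere system in dimension $d=2$ and codimension $k=2$. In this case the system, introduced in \cite{lew_conv}, consists of one equation:
\begin{equation}\label{MA}
\det\nabla^2v^1+\det\nabla^2v^2=f \quad\mbox{ in }\;\omega\subset\R^2, \qquad\mbox{for }\; v=(v^1,v^2):\omega\to\R^2.
\end{equation}
Its left hand side is the leading term in the Gaussian curvature of the graph of $\epsilon v$ in $\R^4$, as $\epsilon\to 0$. For a vector field $v$ and a symmetric matrix field $H$, we write:
$$\Q(v)\doteq\frac12(\nabla v)^T\nabla v=\frac12\sum_{i=1}^2\nabla v^i\otimes\nabla v^i,\qquad
\cc H\doteq\partial_{22}H_{11}-2\partial_{12}H_{12}+\partial_{11}H_{22}.$$
A {\em weak solution} of (\ref{MA}) is a field $v\in H^1(\omega,\R^2)$ with $-\cc\Q(v)=f$ in the sense of distributions. Since $\cc$ annihilates symmetric gradients, weak solutions are provided by the {\em von K\'arm\'an system}, in which $A$ is chosen so that $-\cc A=f$:
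\begin{equation}\label{VK}
\Q(v)+\sym\nabla w=A, \qquad\mbox{for }\; v,w:\omega\to\R^2.
\end{equation}

\subsection{The main results}
The following statement is \cite[Theorem 1.1]{in_lew2}.

\begin{theorem}\label{th_final}
Let $\omega\subset\R^2$ be open and bounded, and let $s\in\{0,1\}$, $\beta\in(0,1]$ satisfy $s+\beta<2$. Suppose that $v,w\in\C^1(\bar\omega,\R^2)$ and $A\in\C^{s,\beta}(\bar\omega,\R^{2\times2}_\sym)$ are such that:
\begin{equation}\label{subsol}
A-\big(\Q(v)+\sym\nabla w\big)\quad\mbox{ is positive definite on }\;\bar\omega.
\end{equation}
Then, given any $0<\alpha<\min\{\frac{s+\beta}{2},1\}$ and $\epsilon>0$, one can find $\tilde v,\tilde w\in\C^{1,\alpha}(\bar\omega,\R^2)$ with:
$$\|\tilde v-v\|_0\leq\epsilon,\qquad\|\tilde w-w\|_0\leq\epsilon,\qquad
\Q(\tilde v)+\sym\nabla\tilde w=A\quad\mbox{ in }\;\bar\omega.$$
\end{theorem}

\noindent As in \cite{in_lew2}, it implies a density result for (\ref{MA}):

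\begin{corollary}\label{th_weakMA}
Let $\omega\subset\R^2$ be open and bounded, $f\in L^\infty(\omega)$ and $\alpha\in(0,1)$. Then the weak solutions of (\ref{MA}) of class $\C^{1,\alpha}(\bar\omega,\R^2)$ are dense in $\C^0(\bar\omega,\R^2)$.
\end{corollary}

\subsection{Comparison with the literature}
Convex integration for the Monge-Amp\`ere equation, modeled on Nash's construction of isometric immersions \cite{Nash}, was initiated by Lewicka and Pakzad \cite{lewpak}. In codimension one, their exponent $1/7$ was raised to $1/5$ in \cite{CS} and to $1/3$ in \cite{CHI}. For $d=2$, all exponents $\alpha<1$ were reached in codimension $6$ in \cite{lew_conv}, in codimension $4$ in \cite{lew_improved2}, and in codimension $2$ by Inauen and Lewicka \cite{in_lew2}.

\medskip

\noindent We know of two earlier proofs of Theorem \ref{th_final}: the original one, and the case $d=2$ of the theorem of Cao, Hirsch, Inauen and Lewicka \cite{CHIL}, which treats codimension $d(d+1)/2-d+1$ in any dimension. Both rest on nested iterations. An $N$-fold iteration in the manner of K\"all\'en \cite{Kallen} absorbs the non-oscillatory errors, and an $N$-fold integration by parts, originating in \cite{CHI2}, reduces the oscillatory ones. These are repeated $K$ times to form a stage, with estimates on a number of derivatives that grows with $N$ and $K$. The stages are then iterated in a Nash-Kuiper scheme, and $\alpha$ approaches $1$ as $N,K\to\infty$.

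\medskip

\noindent The proof below has one iteration. It uses neither K\"all\'en's iteration, nor repeated integration by parts, nor commutator estimates, and it tracks at most two derivatives of the iterates, whatever the value of $\alpha$. No result of convex integration is quoted. On the other hand, we do not recover the stage estimates of \cite{in_lew2, CHIL}. Estimates of that kind are of separate interest, as they can be transferred to isometric immersions \cite{in_lew3}.

\subsection{Overview of the main estimates}
We work on the torus $\T^2=\R^2/(2\pi\mathbb{Z})^2$ and measure the defect through the scalar-valued operator:
$$TH\doteq\Delta^{-1}\cc H,$$
where $\Delta^{-1}$ is the Fourier multiplier with symbol $-|\xi|^{-2}$ that annihilates constants. The core of the paper is the following statement, in which the field $w$ does not appear.

\begin{theorem}\label{th_per}
Let $A\in\C^{s,\beta}(\T^2,\R^{2\times2}_\sym)$ and $0<\alpha<\frac{s+\beta}{2}<1$. Let $v:\T^2\to\R^2$ be a trigonometric polynomial and let $\delta>0$ satisfy:
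\begin{equation}\label{small}
\|T(A-\Q(v))\|_0\leq{\delta^2}/{4}.
\end{equation}
Then there exists $\tilde v\in\C^{1,\alpha}(\T^2,\R^2)$ such that, with an absolute constant $C$:
$$\|\tilde v-v\|_1\leq C\delta,\qquad \cc\big(A-\Q(\tilde v)\big)=0\quad\mbox{ in the sense of distributions}.$$
\end{theorem}

\subsection{Overview of the strategy of proofs}
Each step adds to $v$ the pair of corrugations:
$$u=\frac{2a(x)}{\lambda}\big(\sin(\lambda x_1),\,\sin(\lambda x_2)\big),$$
where the amplitude $a$ has size $\delta$ and frequency $\mu$, and $\rho=\lambda/\mu$ is large. The derivatives $\partial_{11}u^1$, $\partial_{12}u^1$, $\partial_{22}u^1$ have the sizes $\delta\mu\rho$, $\delta\mu$, $\delta\mu/\rho$, and the order is reversed for $u^2$. Our induction hypothesis is that $v$ obeys these same bounds. The Hessian determinant only multiplies $\partial_{11}$ by $\partial_{22}$ and $\partial_{12}$ by $\partial_{12}$, so the powers of $\rho$ cancel, and the oscillatory errors in (\ref{MA}) have size $\delta^2\mu^2$. They are located at frequencies of order $\lambda$, where $\Delta^{-1}$ reduces them to $\delta^2/\rho^2$. Up to logarithms, the non-oscillatory error has that size as well. Thus the next amplitude is smaller by almost a factor $\rho$, while the frequency has grown by the factor $\rho$. This is the scaling of $\C^{1,1}$.

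\medskip

\noindent Several ingredients come from earlier work. Placing the two corrugations in separate components, and exploiting the resulting imbalance of the second derivatives, is the idea of \cite{in_lew2}; a related observation is used in \cite{CHIL}. Reducing the defect to a multiple of $\Id_2$ modulo symmetric gradients is due to Cao and Sz\'ekelyhidi \cite{CS}, following \cite{DIS}. Iterating on trigonometric polynomials, with a scalar error, two plane waves and a logarithmic bound for Riesz transforms, follows the scheme of Cheng, Kwon and Li \cite{CKL} for the stationary SQG equation. The preliminary reduction of the defect in section \ref{sec_final} is Nash's \cite{Nash}. What we add is the observation that, in the scalar formulation, one weighted bound on the Hessian can be kept through the entire iteration and gives the gain $\rho^{-2}$ in a single step.

\subsection{Organization of the paper and notation}
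Section \ref{sec_prep} contains standard multiplier bounds and some differential identities. The step is constructed in section \ref{sec_step} and iterated in section \ref{sec_iter}, which proves Theorem \ref{th_per}. Section \ref{sec_final} deduces Theorem \ref{th_final} and Corollary \ref{th_weakMA}.

\medskip

\noindent As in \cite{in_lew2}, elements of $\C^{m}(\bar\omega)$ and $\C^{m,\alpha}(\bar\omega)$ are restrictions of functions of the same class on $\R^2$. The corresponding norms, on $\bar\omega$ or on $\T^2$, are $\|\cdot\|_m$ and $\|\cdot\|_{m,\alpha}$. We use the interpolation inequality $\|f\|_{m,\alpha}\leq C\|f\|_m^{1-\alpha}\|f\|_{m+1}^\alpha$. The mean of $f$ over $\T^2$ is $\fint f$. The {\em spectrum} of $f$ is the set of $\xi\in\mathbb{Z}^2$ with $\hat f(\xi)\neq0$, and $\deg f\leq\mu$ means that the spectrum lies in $\{|\xi|\leq\mu\}$. Constants $C$ may vary between occurrences. In sections \ref{sec_step} and \ref{sec_iter} they are absolute.

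\section{Two preparatory statements}\label{sec_prep}

Fix a real, even $\chi\in\C_c^\infty(\R^2)$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. The function $\phi(\xi)=\chi(\xi)-\chi(2\xi)$ is supported in $\{\frac12\leq|\xi|\leq2\}$. For $j\geq0$, let $P_j$ be the Fourier multiplier on $\T^2$ with symbol $\phi(2^{-j}\xi)$. Then $\sum_{j\geq0}P_jf=f-\fint f$ in the sense of distributions.

\begin{lemma}\label{lem_mult}
Let $L$ be a Fourier multiplier on $\T^2$ that annihilates constants, and whose scalar or matrix-valued symbol $m$ is smooth on $\R^2\setminus\{0\}$ and positively homogeneous of degree $k\in\mathbb{Z}$. Let $f$ be continuous on $\T^2$, and let $\mu\geq2$, $s\in\{0,1\}$, $\beta\in(0,1]$.
\begin{itemize}
\item[(i)] If $\deg f\leq\mu$, then $\|Lf\|_0\leq C\mu^k\|f\|_0$ for $k>0$, and $\|Lf\|_0\leq C(\log\mu)\|f\|_0$ for $k=0$.
\item[(ii)] If $k<0$ and the spectrum of $f$ lies in $\{|\xi|\geq\mu\}$, then $\|Lf\|_0\leq C\mu^k\|f\|_0$.
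\item[(iii)] If $k=0$, then $\|Lf\|_0\leq C\|f\|_{s,\beta}$ and $\|Lf-\sum_{j=0}^JLP_jf\|_0\leq C2^{-J(s+\beta)}\|f\|_{s,\beta}$.
\item[(iv)] If $k=-1$, then $\|Lf\|_0\leq C\|f\|_0$, and $\|Lf\|_{1,\alpha}\leq C\|f\|_{0,\beta}$ for $0<\alpha<\beta$.
\end{itemize}
The constants depend only on $L$ and, in (iii) and (iv), on the H\"older exponents.
\end{lemma}

\begin{proof}
Let $\kappa$ be the Schwartz function on $\R^2$ with Fourier transform $m\phi$. By homogeneity:
$$LP_jf(x)=2^{jk}\int_{\R^2}\kappa(y)f(x-2^{-j}y)\,\mathrm{d}y.$$
Since $m\phi$ vanishes near the origin, all moments of $\kappa$ vanish, so we may subtract from $f$ its Taylor polynomial of order $s$ at $x$. Hence:
\begin{equation}\label{dyadic}
\|LP_jf\|_0\leq C2^{jk}\|f\|_0,\qquad\|LP_jf\|_0\leq C2^{j(k-s-\beta)}\|f\|_{s,\beta}.
\end{equation}
We now sum over $j$. The first bound gives (i), where only the terms with $2^{j-1}\leq\mu$ are present, and (ii), where only those with $2^{j+1}\geq\mu$ are. It also gives the first claim in (iv). The second bound gives (iii). Finally, if $k=-1$, the second bound applied to $L$, $\nabla L$ and $\nabla^2L$ yields $\|LP_jf\|_{1,\alpha}\leq C2^{j(\alpha-\beta)}\|f\|_{0,\beta}$ by interpolation, and this is summable.
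\end{proof}

\noindent The symbols of $T$ and $\Delta^{-1}$ are homogeneous of degrees $0$ and $-2$. For scalar functions, we denote:
$$[f,g]\doteq\partial_{11}f\,\partial_{22}g+\partial_{22}f\,\partial_{11}g-2\,\partial_{12}f\,\partial_{12}g.$$

\begin{lemma}\label{lem_id}
For smooth $f,g:\T^2\to\mathbb{C}$ and $w:\T^2\to\R^2$, there holds:
\begin{equation}\label{ident}
T(f\,\Id_2)=f-\fint f,\qquad T(\sym\nabla w)=0,\qquad T\big(\sym(\nabla f\otimes\nabla g)\big)=-\Delta^{-1}[f,g].
\end{equation}
If $H\in\C^0(\T^2,\R^{2\times2}_\sym)$ satisfies $\cc H=0$, then $H=\sym\nabla z$ on $\R^2$, where:
\begin{equation}\label{def_z}
z(x)=\Big(\fint H\Big)x+\Delta^{-1}\big(2\,\mathrm{div}H-\nabla\,\mathrm{tr}H\big)(x).
\end{equation}
\end{lemma}

\begin{proof}
By direct differentiation, $\cc$ maps the three matrix fields in (\ref{ident}) to $\Delta f$, $0$ and $-[f,g]$, respectively. The last claim follows by applying $\Delta^{-1}$ to the identity:
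$$\sym\nabla\big(2\,\mathrm{div}H-\nabla\,\mathrm{tr}H\big)=\Delta H-(\cc H)\,\Id_2,$$
which is checked entry by entry.
\end{proof}

\section{The step construction in two codimensions}\label{sec_step}

Given $\rho>0$, a scalar function $f$ and a vector field $v=(v^1,v^2)$, define the seminorms:
$$|f|_\rho\doteq\max\big\{\rho^{-1}\|\partial_{11}f\|_0,\;\|\partial_{12}f\|_0,\;\rho\|\partial_{22}f\|_0\big\},\qquad
\N_\rho(v)\doteq\max\big\{|v^1|_\rho,\;|v^2|_{1/\rho}\big\}.$$
It is immediate from the definitions that:
\begin{equation}\label{bracket}
\|[f,g]\|_0\leq4\,|f|_\rho\,|g|_\rho,\qquad\mbox{ and }\qquad
\N_{\rho'}(v)\leq4\,\N_\rho(v)\quad\mbox{ for }\;\rho\leq\rho'\leq4\rho.
\end{equation}

\begin{proposition}\label{prop_step}
Let $\delta>0$, $\mu\geq2$, and let $\lambda$ be an integer with $\rho\doteq\lambda/\mu\geq4$. Assume that $a:\T^2\to\R$ and $v:\T^2\to\R^2$ satisfy:
$$\deg a\leq\mu,\qquad\deg v\leq\mu,\qquad\|a\|_0\leq2\delta,\qquad\N_\rho(v)\leq\delta\mu.$$
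Then the field $u=\frac{2a}{\lambda}\big(\sin(\lambda x_1),\sin(\lambda x_2)\big)$ obeys the bounds:
\begin{align}
&\|u\|_1\leq C\delta,\qquad\|u\|_2\leq C\delta\lambda,\qquad\N_\rho(u)\leq C\delta\mu,\label{step1}\\
&\big\|T\big(\Q(v+u)-\Q(v)-a^2\Id_2\big)\big\|_0\leq C\,\frac{\delta^2}{\rho^{2}}\log\mu.\label{step2}
\end{align}
\end{proposition}

\begin{proof}
We treat the first components. The second ones are treated identically, with $x_1$ and $x_2$ interchanged.

\smallskip

{\bf 1. (Bounds on the corrugation)} Write $u^1=U+\bar U$, where $U=-i\lambda^{-1}a\,e^{i\lambda x_1}$. By Lemma \ref{lem_mult} (i), we have $\|\nabla a\|_0\leq C\delta\mu$ and $\|\nabla^2a\|_0\leq C\delta\mu^2$. Therefore:
$$\|\partial_1^j\partial_2^kU\|_0\leq C\delta\lambda^{j-1}\mu^k\qquad\mbox{ for }\;j+k\leq2.$$
In particular $|U|_\rho\leq C\delta\mu$, and (\ref{step1}) follows.

\smallskip

{\bf 2. (The two errors)} Since $\nabla U=(ae_1-i\lambda^{-1}\nabla a)e^{i\lambda x_1}$, we get:
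$$\sym(\nabla U\otimes\nabla\bar U)=a^2e_1\otimes e_1+\lambda^{-2}\nabla a\otimes\nabla a.$$
Consequently:
\begin{equation}\label{expand}
\begin{split}
&\frac12\nabla(v^1+u^1)\otimes\nabla(v^1+u^1)-\frac12\nabla v^1\otimes\nabla v^1-a^2e_1\otimes e_1=\lambda^{-2}\nabla a\otimes\nabla a+E,\\
&\mbox{where }\;E=\sym(\nabla v^1\otimes\nabla u^1)+\mathrm{Re}\,(\nabla U\otimes\nabla U).
\end{split}
\end{equation}
The first error has degree at most $2\mu$, so Lemma \ref{lem_mult} (i) gives:
$$\|T(\lambda^{-2}\nabla a\otimes\nabla a)\|_0\leq C\delta^2\rho^{-2}\log\mu.$$
For the second error, (\ref{ident}) yields $TE=-\Delta^{-1}F$ with $F=[v^1,u^1]+\mathrm{Re}\,[U,U]$. By (\ref{bracket}), the assumption on $v$ and step 1, we have $\|F\|_0\leq C\delta^2\mu^2$. The spectrum of $F$ lies within distance $2\mu$ of the points $\pm\lambda e_1$, $\pm2\lambda e_1$, hence in $\{|\xi|\geq\lambda/2\}$. Lemma \ref{lem_mult} (ii) now gives:
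$$\|TE\|_0\leq C\lambda^{-2}\delta^2\mu^2=C\delta^2\rho^{-2}.$$
Adding (\ref{expand}) to its counterpart for the second components, we obtain (\ref{step2}).
\end{proof}

\section{The iteration and a proof of Theorem \ref{th_per}}\label{sec_iter}

\begin{proof}[Proof of Theorem \ref{th_per}]
{\bf 1. (The parameters and the induction hypothesis)} Put $r=s+\beta$ and fix $\theta$ with $\alpha<\theta<r/2<1$. The iteration starts at a large index $N$. For $n\geq N$, define:
$$\lambda_n=2^{n^2},\qquad\sigma_n=\frac{\lambda_{n+1}}{\lambda_n}=2\cdot4^n,\qquad\mu_n=16n\lambda_n,\qquad
\rho_n=\frac{\lambda_{n+1}}{\mu_n}=\frac{\sigma_n}{16n},\qquad\delta_n=\delta\Big(\frac{\lambda_N}{\lambda_n}\Big)^\theta.$$
Note that $\delta_{n+1}=\sigma_n^{-\theta}\delta_n$ and $\rho_n\leq\rho_{n+1}\leq4\rho_n$. We take $N$ so large that $\rho_N\geq4$ and $\sigma_N^\theta\geq2$, and we will enlarge it finitely many times below.

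The real trigonometric polynomials $g_n=\sum_{j=0}^{n^2}TP_jA$ have zero mean. By Lemma \ref{lem_mult} (iii), they satisfy, with a constant $C_A$ depending only on $A,s,\beta$:
\begin{equation}\label{gn}
\deg g_n\leq2\lambda_n,\qquad\|g_n-TA\|_0\leq C_A\lambda_n^{-r}.
\end{equation}
We will construct fields $v_n:\T^2\to\R^2$ which, together with the defects $h_n\doteq g_n-T\Q(v_n)$, obey:
\begin{equation}\label{hyp}
\deg v_n\leq2\lambda_n,\qquad\N_{\rho_n}(v_n)\leq\delta_n\mu_n,\qquad\|h_n\|_0\leq{\delta_n^2}/{2}.
\end{equation}
Set $v_N=v$. Then (\ref{hyp}) holds at $n=N$ once $N$ is large. Indeed, $v$ has finite degree, we have $\N_{\rho_N}(v)\leq C\rho_N\|v\|_2$ while $\mu_N/\rho_N\to\infty$, and $\|h_N\|_0\leq\delta^2/4+C_A\lambda_N^{-r}$ by (\ref{small}) and (\ref{gn}).

\smallskip

{\bf 2. (The amplitude)} Assume (\ref{hyp}) at some $n\geq N$. Let $p_n$ be the Taylor polynomial of order $4n$ of $\sqrt{1+t}$ at $t=0$. The Taylor coefficients have modulus at most $1$, so for $|t|\leq1/2$:
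$$|p_n(t)|\leq2,\qquad|p_n(t)-\sqrt{1+t}\,|\leq2^{-4n},\qquad|p_n(t)^2-1-t|\leq4\cdot2^{-4n}=16\,\sigma_n^{-2}.$$
Define $a_n=\delta_n\,p_n(h_n/\delta_n^2)$. Since $\deg h_n\leq4\lambda_n$, we get:
$$\deg a_n\leq\mu_n,\qquad\|a_n\|_0\leq2\delta_n,\qquad\|a_n^2-\delta_n^2-h_n\|_0\leq16\,\delta_n^2\sigma_n^{-2}.$$
As $h_n$ has zero mean, the last bound and the first identity in (\ref{ident}) imply:
\begin{equation}\label{amp}
\|h_n-T(a_n^2\,\Id_2)\|_0\leq32\,\delta_n^2\sigma_n^{-2}.
\end{equation}

\smallskip

{\bf 3. (The induction step)} Proposition \ref{prop_step} applies to $a_n$, $v_n$ with the parameters $\delta_n$, $\mu_n$, $\lambda_{n+1}$. Let $u_n$ be the resulting field and set $v_{n+1}=v_n+u_n$. Then $\deg v_{n+1}\leq\lambda_{n+1}+\mu_n\leq2\lambda_{n+1}$. By (\ref{bracket}), (\ref{hyp}) and (\ref{step1}):
\begin{equation}\label{close1}
\N_{\rho_{n+1}}(v_{n+1})\leq4\,\N_{\rho_n}(v_n+u_n)\leq C\delta_n\mu_n\leq C\sigma_n^{\theta-1}\cdot\delta_{n+1}\mu_{n+1}.
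\end{equation}
The new defect is:
$$h_{n+1}=(g_{n+1}-g_n)+\big(h_n-T(a_n^2\,\Id_2)\big)-T\big(\Q(v_n+u_n)-\Q(v_n)-a_n^2\,\Id_2\big).$$
We bound the three terms by (\ref{gn}), (\ref{amp}) and (\ref{step2}), noting that $\rho_n^{-2}\log\mu_n\leq Cn^4\sigma_n^{-2}$. Since $\delta_{n+1}^2=\sigma_n^{-2\theta}\delta_n^2\geq\delta^2\sigma_n^{-2}\lambda_n^{-2\theta}$, this gives:
\begin{equation}\label{close2}
\|h_{n+1}\|_0\leq2C_A\lambda_n^{-r}+Cn^4\sigma_n^{-2}\delta_n^2
\leq\Big(\frac{2C_A}{\delta^{2}}\,\sigma_n^2\lambda_n^{2\theta-r}+Cn^4\sigma_n^{2\theta-2}\Big)\cdot\delta_{n+1}^2.
\end{equation}
The factors in front of $\delta_{n+1}\mu_{n+1}$ in (\ref{close1}) and in front of $\delta_{n+1}^2$ in (\ref{close2}) do not depend on $N$. They tend to $0$ as $n\to\infty$, because $\theta<1$ and $2\theta<r$. If $N$ is large, both are therefore below $1/2$ for all $n\geq N$, which proves (\ref{hyp}) at $n+1$.

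\smallskip

{\bf 4. (The limit)} By (\ref{step1}) and interpolation:
$$\sum_{n\geq N}\|u_n\|_1\leq C\sum_{n\geq N}\delta_n\leq C\delta,\qquad
\sum_{n\geq N}\|u_n\|_{1,\alpha}\leq C\sum_{n\geq N}\delta_n\lambda_{n+1}^\alpha=C\delta\lambda_N^\theta\sum_{n\geq N}\sigma_n^\alpha\lambda_n^{\alpha-\theta}<\infty.$$
Hence $v_n$ converges in $\C^{1,\alpha}$ to some $\tilde v$ with $\|\tilde v-v\|_1\leq C\delta$. We have $\Q(v_n)\to\Q(\tilde v)$ and $g_n-h_n\to TA$ uniformly. Passing to the limit in the identity $\cc\Q(v_n)=\Delta(g_n-h_n)$, we obtain $\cc\Q(\tilde v)=\Delta TA=\cc A$.
\end{proof}

\section{Nash's spirals and a proof of Theorem \ref{th_final}}\label{sec_final}

It remains to arrange the smallness condition (\ref{small}) and to recover the field $\tilde w$.

\begin{proof}[Proof of Theorem \ref{th_final}]
{\bf 1. (Decomposing the defect)} The system (\ref{VK}) is invariant under replacing $v,w,A$ by $v(Rx)/R$, $w(Rx)/R$, $A(Rx)$, so we may assume that $\bar\omega\subset\Omega\doteq(-\pi,\pi)^2$. Condition (\ref{subsol}) is stable under small $\C^1(\bar\omega)$ perturbations, so we may also assume that $v,w\in\C_c^\infty(\Omega,\R^2)$. Then $\mathcal{D}=A-\Q(v)-\sym\nabla w$ is of class $\C^{s,\beta}$ and positive definite on $\bar\omega$.

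For $y\in\bar\omega$, consider the three vectors $\zeta_j=\mathcal{D}(y)^{1/2}(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3})$, $j=1,2,3$. The matrices $\zeta_j\otimes\zeta_j$ form a basis of $\R^{2\times2}_\sym$, in which all coordinates of $\mathcal{D}(y)$ equal $2/3$. The coordinates $c_j(x)$ of $\mathcal{D}(x)$ thus exceed $1/2$ in a neighbourhood of $y$ contained in $\Omega$. Cover $\bar\omega$ by finitely many such neighbourhoods, and take smooth functions $\psi_l$, compactly supported in them, with $\sum_l\psi_l^2=1$ on $\bar\omega$. List all the corresponding products $\psi_l\,c_j^{1/2}$ as $b_1,\ldots,b_K$ and the corresponding vectors as $\eta_1,\ldots,\eta_K$. Then the $b_k\in\C^{s,\beta}$ are compactly supported in $\Omega$, and on $\bar\omega$:
\begin{equation}\label{newA}
A=\Q(v)+\sym\nabla w+\sum_{k=1}^Kb_k^2\,\eta_k\otimes\eta_k.
\end{equation}
We redefine $A$ on $\Omega\setminus\bar\omega$ by (\ref{newA}). All fields now have compact support in $\Omega$, and we regard them as fields on $\T^2$.

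\smallskip

{\bf 2. (Making the defect small)} We claim that there is $M\geq1$ such that, for every $\tau\in(0,1)$, there are smooth $v_*,w_*:\T^2\to\R^2$ whose defect $\mathcal{D}_*=A-\Q(v_*)-\sym\nabla w_*$ satisfies:
\begin{equation}\label{prep}
\|v_*-v\|_0+\|w_*-w\|_0<\tau,\qquad\|\nabla v_*\|_0<M,\qquad\|\mathcal{D}_*\|_{0,\alpha}<\tau^2.
\end{equation}
Since $\alpha<\min\{s+\beta,1\}$, mollification yields $a_k\in\C_c^\infty(\Omega)$ with $\|a_k\|_0\leq\|b_k\|_0$ and:
$$\Big\|\sum_{k=1}^K(b_k^2-a_k^2)\,\eta_k\otimes\eta_k\Big\|_{0,\alpha}<{\tau^2}/{2}.$$
Given $V,W\in\C_c^\infty(\Omega,\R^2)$, an index $k$ and $\lambda\geq1$, define the following fields in $\C_c^\infty(\Omega,\R^2)$:
$$u=\frac{\sqrt2\,a_k}{\lambda}\big(\cos(\lambda\langle x,\eta_k\rangle),\,\sin(\lambda\langle x,\eta_k\rangle)\big),\qquad
V'=V+u,\qquad W'=W-\sum_{i=1}^2u^i\nabla V^i.$$
Since $\Q(u)=a_k^2\,\eta_k\otimes\eta_k+\lambda^{-2}\nabla a_k\otimes\nabla a_k$, we get:
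$$\big(\Q(V')+\sym\nabla W'\big)-\big(\Q(V)+\sym\nabla W\big)-a_k^2\,\eta_k\otimes\eta_k
=\lambda^{-2}\nabla a_k\otimes\nabla a_k-\sum_{i=1}^2u^i\nabla^2V^i.$$
As $\lambda\to\infty$ we have $\|u\|_{0,\alpha}=O(\lambda^{\alpha-1})$. Hence $V'-V$, $W'-W$ and the right hand side above tend to $0$ in $\C^{0,\alpha}$. Moreover, $\|\nabla u\|_0\leq2|\eta_k|\,\|b_k\|_0+O(1/\lambda)$. Starting from $(v,w)$, we apply this construction for $k=1,\ldots,K$ in turn, each time with a sufficiently large $\lambda$. In view of (\ref{newA}), this proves (\ref{prep}) with $M=\|\nabla v\|_0+2\sum_k|\eta_k|\,\|b_k\|_0+1$.

The inequalities in (\ref{prep}) persist under small $\C^2$ perturbations of $v_*$, so we may take $v_*$ to be a trigonometric polynomial.

\smallskip

{\bf 3. (Applying Theorem \ref{th_per} and recovering $\tilde w$)} Fix $\alpha'\in(\alpha,\frac{s+\beta}{2})$. Below, the constants $C$ do not depend on $\tau$. By (\ref{ident}), Lemma \ref{lem_mult} (iii) and (\ref{prep}):
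$$\|T(A-\Q(v_*))\|_0=\|T\mathcal{D}_*\|_0\leq C\|\mathcal{D}_*\|_{0,\alpha}\leq C\tau^2.$$
Theorem \ref{th_per}, with $\delta=C\tau$ and the exponent $\alpha'$, yields $\tilde v\in\C^{1,\alpha'}(\T^2,\R^2)$ such that $\|\tilde v-v_*\|_1\leq C\tau$ and $\cc(A-\Q(\tilde v))=0$. Consequently, the field:
$$H=A-\Q(\tilde v)-\sym\nabla w_*=\mathcal{D}_*+\Q(v_*)-\Q(\tilde v)\in\C^{0,\alpha'}(\T^2,\R^{2\times2}_\sym)$$
satisfies $\cc H=0$ and $\|H\|_0\leq CM\tau$. Define $z$ by (\ref{def_z}), so that $H=\sym\nabla z$. The multiplier in (\ref{def_z}) is homogeneous of degree $-1$. By Lemma \ref{lem_mult} (iv), $z$ is of class $\C^{1,\alpha}$ and $|z|\leq C\|H\|_0\leq CM\tau$ on $\bar\Omega$. Setting $\tilde w=w_*+z$, we conclude that $\tilde v,\tilde w\in\C^{1,\alpha}(\bar\omega,\R^2)$ and that on $\bar\omega$:
$$\Q(\tilde v)+\sym\nabla\tilde w=A,\qquad|\tilde v-v|+|\tilde w-w|\leq CM\tau.$$
The theorem follows by taking $\tau$ small.
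\end{proof}

\begin{proof}[Proof of Corollary \ref{th_weakMA}]
It suffices to approximate a smooth $v$. Extend $f$ by zero and let $\varphi$ be its Newtonian potential, so that $-\Delta\varphi=f$ and $\varphi\in\C^{1,\beta}(\bar\omega)$ for every $\beta<1$. For a large constant $c$, the fields $v$, $w=0$ and $A=(\varphi+c)\,\Id_2$ satisfy (\ref{subsol}). Theorem \ref{th_final}, with $s=1$ and $\beta=\alpha$, yields $\tilde v\in\C^{1,\alpha}(\bar\omega,\R^2)$ arbitrarily close to $v$ and such that $-\cc\Q(\tilde v)=-\cc A=f$ in $\omega$.
\end{proof}

\end{document}
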